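\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PR{{\mathbb P}}
\newcommand\cO{{\mathscr O}}
\newcommand\cA{{\mathscr A}}
\newcommand\cE{{\mathscr E}}
\newcommand\cK{{\mathscr K}}
\newcommand\cL{{\mathscr L}}
\newcommand\cP{{\mathscr P}}
\newcommand\cQ{{\mathscr Q}}
\newcommand\cS{{\mathscr S}}
\newcommand\cV{{\mathscr V}}
\newcommand\cY{{\mathscr Y}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Br{{\rm Br}}
\newcommand\ch{{\rm ch}}
\newcommand\pr{{\rm pr}}
\newcommand\vir{{\rm vir}}
\newcommand\rk{{\rm rk}\,}
\newcommand\Spec{{\rm Spec}\,}
\newcommand\RHom{{\rm RHom}}
\newcommand\oCH{\overline{CH}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Codimension two cycles on fibred threefolds]
{Codimension two cycles on threefolds fibred by surfaces not of general type}
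\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guletski\u\i\ proved that the group $A^2(X)$ of a threefold fibred over a curve is weakly representable if the geometric generic fibre has a finite-dimensional motive, $b_1=0$ and $\rho=b_2$. We remove the assumption of finite-dimensionality, in every characteristic, for all fibres which are not of general type and for a class of fibres of general type. We also allow $b_1=2$ when $H^2(X)$ is algebraic. The main step is Bloch's conjecture for elliptic surfaces with $\rho=b_2$ over an arbitrary algebraically closed field of positive characteristic, with no restriction on the geometric genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. All Chow groups have coefficients in $\QQ$, and $A^i(X)\subset CH^i(X)$ is the subgroup of algebraically trivial classes. It is {\it (weakly) representable} if a correspondence from some smooth projective curve $Y$ induces a surjection $A^1(Y)\to A^i(X)$. We write $\rho$ for the Picard number and $b_i$ for the $l$-adic Betti numbers.

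In \cite{Gu} Guletski\u\i\ proved that $A^2(X)$ is representable if a chain of smooth blow-ups and blow-downs links the threefold $X$ to a fibration over a curve whose geometric generic fibre $S$ has three properties: (i) the motive $M(S)$ is finite-dimensional in the sense of \cite{Ki}, (ii) $b_1(S)=0$, and (iii) $\rho(S)=b_2(S)$. The last two are cohomological. Once they hold, (i) is equivalent to Bloch's conjecture for $S$, that is, to the vanishing of the Albanese kernel over all algebraically closed extensions of the ground field, see \cite{GP}, \cite{KMP}. So one expects (i) to be superfluous.

In characteristic zero (iii) forces $p_g(S)=0$. Bloch's conjecture is then due to Bloch, Kas and Lieberman \cite{BKL} if $S$ is not of general type, and the remaining case is proved in a recent preprint of OpenAI \cite{OAI}. In characteristic $p$ the geometric genus of a surface with $\rho=b_2$ can be arbitrarily large, already for elliptic surfaces. Here the conjecture is known for uniruled surfaces, for surfaces dominated by products of curves \cite{Ki}, for K3 surfaces \cite{Fa}, and for surfaces not of general type with $p_g=0$ \cite{Ka}. Guletski\u\i\ has announced it for surfaces with $b_1=0$ defined over $\overline{\mathbb F}_p$, see \cite[5.7]{HN}. That statement does not cover generic fibres which vary in moduli, and we do not use it.

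We say that a smooth projective surface is {\it of elliptic type} in either of two cases:
\begin{itemize}
\item it is not of general type;
\item it is birational to a surface fibred over a curve, with a smooth generic fibre whose Jacobian is isogenous, over the function field of the base, to a product of elliptic curves.
\end{itemize}

\begin{theorem}\label{main}
Let $X$ be a smooth projective threefold over an algebraically closed field of any characteristic. Assume that $X$ is birational to a threefold fibred over a curve, whose geometric generic fibre is a smooth connected projective surface $S$ such that
\begin{itemize}
\item[(i$'$)] $S$ is of elliptic type;
\item[(ii$'$)] either $b_1(S)=0$, or $b_1(S)=2$ and $\rho(X)=b_2(X)$;
\item[(iii)] $\rho(S)=b_2(S)$.
\end{itemize}
Then $A^2(X)$ and $A^3(X)$ are representable.
\end{theorem}

This follows from a result on surfaces, which completes the theorem of Bloch, Kas and Lieberman in positive characteristic.

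\begin{theorem}\label{surf}
Let $S$ be a surface of elliptic type over an algebraically closed field of any characteristic. If $\rho(S)=b_2(S)$, then the transcendental part of $M(S)$ is zero. In particular, Bloch's conjecture holds for $S$, and $M(S)$ is finite-dimensional.
\end{theorem}

Thus, for fibres not of general type, assumption (i) can simply be deleted from Guletski\u\i's theorem. By \cite[Theorem 8]{GG} the threefolds in Theorem \ref{main} have finite-dimensional motives. Some condition on $X$ is needed when $b_1(S)=2$, as the product of $\PR^1$ with a complex elliptic K3 surface shows. We do not remove (i) for arbitrary fibres of general type in characteristic $p$, because our proof uses translations on elliptic fibres.

The starting point is the method of \cite{OAI}, which builds on \cite{MOP} and \cite{EGL}. Virtual localization on a Quot scheme of rank two subsheaves with fixed determinant gives relations in the Chow groups of powers of a surface. For $p_g>0$ the useful terms are killed by a trivial obstruction bundle $H^2(\cO)$, as noted in \cite{Bal}. We cancel this bundle by moving the surface in its $p_g$-dimensional family of torsors. Such families go back to Artin \cite{Ar}, see also \cite{BL}. Their base is affine, so localization alone gives no relation. We therefore compactify the family and construct a Chern class, with a twist by $1/p$ times a fibre, which kills all contributions from the boundary. No virtual class is needed there.

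Section \ref{prelim} contains the facts we need on motives, the compactified family, and the vanishing lemma for Chern classes. In Section \ref{proofs} we make three reductions and then carry out the localization.

\section{\it Preliminary results}\label{prelim}

Let $S$ be a smooth projective surface over $k$, and let $t(S)=(S,\pi,0)$ be the transcendental part of its motive. We use the following facts from \cite{KMP}.

The projector $\pi\in CH^2(S\times S)$ is symmetric, and the cohomology of $t(S)$ is the orthogonal complement of the divisor classes in $H^2$. The image of $\pi_*$ in $CH^2(S)$ is the Albanese kernel. For every smooth projective $T$, the projector $\pi$ kills $CH^0(T\times S)$ and $CH^1(T\times S)$. The group ${\rm Hom}(t(S'),t(S))$ is the quotient of $CH^2(S'\times S)$ by the cycles which fail to dominate one of the factors.

Hence $t(S)$ is a direct summand of $t(S')$ if $S'$ rationally dominates $S$. Also, $t(S)=0$ if and only if {\it $CH_0(S)$ is supported on a curve}. By this we mean that one curve defined over $k$ supports $CH_0(S_\Omega)$ for all algebraically closed fields $\Omega\supset k$.

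Write $\oCH$ for cycles modulo algebraic equivalence. Let
$$
\mathscr R=\bigoplus_{j\ge0}\oCH^{\,j}(S^j)^{\mathfrak S_j}
$$
be the commutative graded ring with the symmetrized exterior product.

\begin{lemma}\label{trans}
If $t(S)\ne0$, then $\pi\in\mathscr R$ is transcendental over $\QQ$.
\end{lemma}

\begin{proof}
Since $\pi$ is homogeneous, it suffices to show that it is not nilpotent. The power $\pi^j$ is a non-zero multiple of the sum $\pi_{(j)}$ of the classes $\pi\times\dots\times\pi$ over all partitions of the $2j$ factors into pairs. Restrict to the diagonal in the last two factors and integrate over it. This sends $\pi_{(j)}$ to $(b_2-\rho+2j-2)\pi_{(j-1)}$, and the coefficient is positive for $j\ge2$. So if $\pi$ is nilpotent in $\mathscr R$, it is algebraically trivial. Then it is nilpotent as a correspondence \cite{Vo}, and hence zero.
\end{proof}

\begin{proposition}\label{family}
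Let $k$ have characteristic $p>0$. Let $S\to C$ be a relatively minimal elliptic surface with a section and a singular fibre, such that $\rho=b_2$. Put $g=p_g(S)$. There exist a smooth projective variety $B$ of dimension $g$, an open subset $B^\circ$, a closed subscheme $B_0$ of $B$ contained in $B^\circ$, and an integral scheme $\cS$, finite and surjective over $\PR^1\times C\times B$ and flat over $B$, with the following properties. Here $H$ and $F$ are the pull-backs of points of $\PR^1$ and $C$.
\begin{itemize}
\item[(a)] The number $h=H\cdot F$ is divisible by $p$. For every geometric point $b$ of $B$, almost all fibres of $\cS_b\to C$ lie in the smooth locus of $\cS_b$ and are multiples of smooth connected curves of genus one.
\item[(b)] If $b\notin B_0$, all closed points of the generic fibre of $\cS_b\to C$ have degree divisible by $p$.
\item[(c)] The restriction $\cS^\circ$ of $\cS$ to $B^\circ$ is the blow-up of a smooth family of elliptic surfaces along at least four disjoint sections. There is a rational map $\nu:\cS^\circ\dashrightarrow S$, regular over a dense open subset of $C$, which has the same degree $N^2>0$ on every $\cS_b$.
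\item[(d)] If $T$ is of finite type over $B^\circ$ and $\cS_T$ carries a line bundle whose degree on $F$ is prime to $p$, then $T\to B^\circ$ factors through $B_0$.
\item[(e)] On an \'etale neighbourhood of $B_0$, this subscheme is cut out by $g$ functions, and $(\cS,H)|_{B_0}$ extends to a family of blow-ups of $S$ at distinct points, with a line bundle. The localized Euler class of the $g$ functions is represented by a non-zero effective zero-cycle $\sum w_b[b]$ on $B_0$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: Brauer classes.} Since there is a singular fibre, $\Pic^\tau_S=\Pic^0_C$. So the formal Brauer group $\widehat\Br$ is a smooth formal group of dimension $g$ with Cartier module $H^2(S,W\cO)$, see \cite{AM}. As $\rho=b_2$, crystalline $H^2$ has only the slope $1$. Hence this module is killed by a power $N>1$ of $p$, see \cite[II.2.13, II.3.5]{Il}, and so is $\widehat\Br$.

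Let $G(T)$ be the kernel of the restriction $H^2_{\rm fl}(S_T,\mu_N)\to H^2_{\rm fl}(C_T,\mu_N)$ to the zero section. The direct images of $\mu_N$ on $\Spec k$ agree for $S$ and $C$ in degrees $0$ and $1$. Therefore $G$ is a direct factor of the second direct image for $S$. By \cite{BO} the latter is an affine group scheme of finite type, and so is $G$. The Kummer sequence identifies the formal group of $G$ with $\widehat\Br[N]=\widehat\Br$. Thus the identity component $U$ of $G$ is smooth of dimension $g$.

Let $\alpha$ be the universal class on $S\times U$. The geometric points of $U$ with trivial Brauer class come from $\Pic(S)/N$. They form a finite set $Z\subset U(k)$ containing $0$.

\smallskip
{\it Step 2: torsors.} The group scheme $\cE=\Pic^0_{S/C}$ is the identity component of the N\'eron model \cite[9.5]{BLR}, and it acts on $S$ by translations \cite[10.2]{Liu}. If a line bundle $L$ has degree $a$ on the fibres, then translation by $e\in\cE$ changes its class in $\Pic_{S/C}$ by $-ae$. It is enough to check this on the generic fibre.

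Let $P$ be the sheaf on $C\times U$ of isomorphism classes of $\alpha$-twisted line bundles $L$ on the fibres such that $L^N\in\cE$. On a closed fibre, twisted line bundles exist by Tsen's theorem. The degree of $\alpha$ on each component, which lies in $\ZZ/N$, is zero because $U$ is connected. So we can make $L^N$ have degree zero on every component. Twisted line bundles on curves are unobstructed, and therefore $P$ is an $\cE$-torsor. The map $\nu(L)=L^N$ satisfies $\nu(e+y)=Ne+\nu(y)$, and it trivializes $NP$.

The construction is additive in $\alpha$. If $P_T$ is trivial for some $T\to U$, then the Brauer class of $\alpha_T$ comes from $C_T$, so it is zero. Over smooth fibres, this class is the image of $P$ under the map $H^1(-,\cE)\to H^2(\cE_-,{\mathbb G}_m)$ given by the Leray spectral sequence and the zero section.

Let $\cY\to C\times U$ be the twist of $S\times U$ by $P$. It is smooth and proper over $U$. For a line bundle $L$ of fibre degree $a$, the twist of the coset $L+\cE\subset\Pic_{S/C}$ is the torsor $-aP$. Taking $L$ ample with $N\mid a$, we get a relatively ample section of $\Pic_{\cY/C\times U}$. A multiple of it is a line bundle, since $\Br(C\times U)$ is torsion. So $\cY$ is projective over $U$. For $\zeta\in Z$ the torsor $P_\zeta$ is generically trivial, and hence $\cY_\zeta\cong S$.

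Suppose that $\cY_T$ has a line bundle of fibre degree $a$ prime to $p$. We claim that $T\to U$ factors through the reduced scheme $Z$. At a geometric point of $T$ the generic torsor is killed by $a$ and by $N$, so it is trivial and the point lies over $Z$. We may therefore take $T$ local Artinian over some $\zeta\in Z$. Then $\cY_T$ is the twist of $\cY_\zeta\times T$ by the torsor $P'$ attached to $\alpha'=\alpha_T-\zeta\in\widehat\Br(T)$. The line bundle gives a section of $-aP'$. So $a\alpha'=0$ and $\alpha'=0$, which proves the claim.

\smallskip
{\it Step 3: limits of the torsors.} Let $\bar U$ be a projective closure of $U$. The indeterminacy locus of $\nu:\cY\dashrightarrow S$ is finite over $U$, because \'etale locally on $C\times U$ this map is multiplication by $N$ followed by a translation. Over a neighbourhood $U'$ of $Z$, choose a smooth relative hyperplane section $\Sigma\subset\cY$ which avoids that locus. Then $\Sigma\to S$ is a family of stable maps.

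The stack of stable maps is proper, with finite diagonal and projective coarse space \cite{AO}, and it has a finite cover by a scheme \cite[2.7]{EHKV}. Hence there is a normal projective variety $B_1\to\bar U$, finite and surjective over $U'$, over which the family extends to a family of stable maps $\psi:\Sigma\to S$. Let $B_1'$ be the preimage of $U'$.

Let $E\to C^\circ$ be the union of the smooth fibres of $S$. Call an open set $W\subset C^\circ\times B_1$ {\it large} if it contains $C^\circ\times B_1'$ and meets every $C\times b$. Over some large $W$, the curve $\Sigma$ is smooth over $B_1$ and finite flat over $W$. The morphism
$$
E\times_C\Sigma_W\longrightarrow E_W,\qquad (e,\sigma)\mapsto Ne+\psi(\sigma),
$$
is finite and flat. It is $E$-equivariant if $E$ acts on the target through multiplication by $N$. Let $\cA'$ be the direct image of the structure sheaf. Over $B_1'$ the morphism factors through the finite flat map $(e,\sigma)\mapsto e+\sigma$ onto $P$. So there $\cA=\nu_*\cO_P$ is a subalgebra of $\cA'$ with locally free quotient.

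After blowing up $B_1$ outside $B_1'$ and normalizing, $\cA$ extends to a subsheaf with $\cA'/\cA$ flat over $B_1$, see \cite{RG}. The extension consists of the sections which lie in $\cA$ generically, so it is an equivariant subalgebra. The locus where $\cA'/\cA$ is locally free is $E$-invariant, and by flatness it meets every fibre over $B_1$. After shrinking $W$ to another large set, this locus is all of $E_W$.

Put $\cP=\Spec\cA$. Its geometric fibres over $B_1$ are reduced, because $\cA_b\subset\cA'_b$. The singular locus of such a fibre is $E$-invariant of dimension at most one, so it does not dominate $C$. Shrinking $W$ again, we make $\cP$ smooth over $B_1$. The geometric fibres of $\cP\to W$ are connected by Zariski's theorem, and they are finite unions of closed orbits. So each of them is supported on a single orbit, which is a smooth curve of genus one.

\smallskip
{\it Step 4: degrees of points.} Let $b\in B_1(\Omega)$ be a geometric point. Suppose that the generic fibre of $\cP_b\to C$ has a closed point of degree prime to $p$. This regular curve is smooth at that point, and then everywhere by homogeneity. It has degree $N^2$ over $E$, so its stabilizers are trivial. Hence $\cP$ is an $E$-torsor near the generic point of $C\times b$. At that point the torsor is trivial, being killed by $N$ and by an integer prime to $p$.

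Put $O=\Omega[[t]]$. Choose $\Spec O\to B_1$ with closed point $b$ and generic point in $B_1'$. The generic point gives a class $\alpha_t\in U(\Omega((t)))$. Since the torsor extends, the Brauer class of $\alpha_t$ extends over the generic point of the special fibre of $S_O$. By purity \cite{Ce} it extends to $S_O$. Line bundles also extend from the generic fibre to the regular scheme $S_O$. By the Kummer sequence $\alpha_t$ therefore extends to a point of $U(O)$. The Brauer class of its specialization is generically trivial, hence trivial. So $b$ lies over $Z$.

\smallskip
{\it Step 5: the finite morphism.} Glue $\cP$ and $\cY\times_UB_1'$ to a scheme $\cP^+$, smooth over $B_1$ and proper over $W^+=W\cup(C\times B_1')$. The image of $\Sigma$ in $\cP^+$ is a divisor containing no fibre over $B_1$, so it is Cartier by \cite[21.14.3]{EGA}. It is relatively ample over $W^+$. Thus $\cP^+$ is quasi-projective.

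Take a general pencil of hypersurface sections of large degree divisible by $p$. To contain a given curve imposes more conditions on a hypersurface than its degree. Hence the base locus is quasi-finite over $B_1$. Over each of the finitely many points above $Z$, it consists of at least four reduced points, and no member of the pencil contains a component of a fibre over $C$. These properties persist over a neighbourhood $U''\subset U'$ of $Z$.

Remove from $W^+$ the image of the part of the base locus not lying over $U''$, and blow up the rest of the base locus. The result is smooth over $B_1$ and finite over $\PR^1\times W^+$. Extend it by normalization to a scheme finite over $\PR^1\times C\times B_1$. By \cite{RG} and \cite{dJ} there is a smooth projective alteration $B\to B_1$ such that the strict transform $\cS$ is flat over $B$ and the base points become sections over $U''$.

Let $B^\circ$ and $B_0$ be the scheme-theoretic preimages of $U''$ and $Z$. Then (a) and (c) hold by construction, (b) is Step 4, and (d) is the claim in Step 2. In (e) the functions are coordinates on $U$ at the points of $Z$. Their Euler class is effective by \cite[12.1]{Fu}, and its degree is $|Z|\deg(B/\bar U)>0$. Finally, the preimage of $Z$ in $B_1$ is Artinian, and over it $\cY$ is constant. The base points and $H$ extend from it to an \'etale neighbourhood because $S$ and $\Pic_S$ are smooth.
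\end{proof}

For a class $\cK$ of rank $n\in\QQ$ in the rational Grothendieck group of vector bundles, put
$$
e_z(\cK)=\sum_{i\ge0}c_i(\cK)z^{n-i}.
$$
This series is multiplicative in $\cK$, and it is a polynomial if $\cK$ is a vector bundle. Let $\pr:\cS_T\to T$ be a base change of the above family, and let $I$ be a $T$-flat coherent sheaf on $\cS_T$. For $\theta\in\QQ$ put
$$
\cK_\theta(I)=(1-\theta)\,R\pr_*I(3H)+\theta\,R\pr_*I(3H-F).
$$
For integral $\theta$ this is the class of $R\pr_*I(3H-\theta F)$.

\begin{lemma}\label{vanish}
There are integers $r,s>0$, depending only on $\cS/B$, such that the following holds for $\theta=r+1/p$. Let $T$ be a projective $B$-scheme. Let $I\subset\cO_{\cS_T}$ be an ideal such that $\cO/I$ is flat of relative dimension at most one. Assume that the length $a$ of $\cO/I$ on the generic fibres over $C$ is at most $2h$ and divisible by $p$. Then $z^se_z(-\cK_\theta(I))$ acts on $\oCH_*(T)$ as a polynomial in $z$.
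\end{lemma}

\begin{proof}
It suffices to evaluate on $[T]$ with $T$ integral, and we may replace $T$ by a modification. Over the generic point let $I'/I$ be the maximal zero-dimensional subsheaf of $\cO/I$. After a modification, $I'$ extends so that $\cO/I'$ and $I'/I$ are flat. For integral $\theta$ the class $\cK_\theta(I'/I)$ is a vector bundle of rank independent of $\theta$. Its Chern classes are polynomials in $\theta$, so $e_z(\cK_\theta(I'/I))$ is a polynomial in $z$ for every $\theta$. We may therefore replace $I$ by $I'$.

Now $I$ is invertible on the smooth locus of $\cS_T/T$. Indeed, there $I$ is contained in the invertible ideal $\det I$, with quotient flat and quasi-finite over $T$, cf.\ \cite{Fo}. This quotient vanishes over the generic point, so it is zero.

The class $\cK'=\cK_0(I)-\cK_1(I)$ has rank $a'=3h-a>0$. Put $\lambda=c_1(\cK')/a'$ and write
$$
e_z(\cK')=(z+\lambda)^{a'}\Phi .
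$$
The coefficients of $\Phi-1$ lie in the ideal generated by the components of positive degree of $u=\ch(\cK')e^{-\lambda}$. Modulo algebraic equivalence, $u$ does not depend on the point of $C$ which defines $F$.

By (a) and noetherian induction, $B$ has a finite stratification with the following property. Each stratum has a smooth finite cover $B'$ over which a suitable fibre $F$ lies in the smooth locus and equals $nF'$, where $F'\to B'$ is a smooth family of genus one curves with a section. Over $B'$ we have
$$
\cK'=\sum_{i=0}^{n-1}R\pr_*\bigl(I(3H-iF')|_{F'}\bigr).
$$
The line bundle $I|_{F'}$ is a pull-back of the Poincar\'e bundle, up to a twist from the base which does not affect $u$. So $u$ is pulled back from $\Pic_{F'/B'}$, which is smooth of dimension at most $g+1$. Any product of $g+2$ components of positive degree thus kills the cycles over this stratum. Let $r$ be $g+2$ times the number of strata. By the localization sequence $(\Phi-1)^r$ acts as zero. Hence $\Phi^\theta=\sum_{j=0}^{r-1}t_j\Phi^j$ with $t_j\in\QQ$, and
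\begin{equation}\label{interp}
e_z(-\cK_\theta(I))=\sum_{j=0}^{r-1}t_j\,e_z(-\cK_j(I))\,(z+\lambda)^{a'(\theta-j)} .
\end{equation}
The exponents are positive integers, because $p\mid a'$.

It remains to treat integral $j$. The generic fibre of every $\cS_b\to C$ is an integral regular curve with $\chi(\cO)=0$. On it, $I(3H)$ and $\cO(3H)$ have positive degree, so their $H^1$ vanishes. Hence $H^2$ of $I(3H-jF)$ and of $\cO(3H-jF)$ vanishes on each surface. Represent $R\pr_*\cO(3H-jF)$ by a complex $L_j^0\to L_j^1$ of vector bundles on $B$. The composition $R\pr_*I(3H-jF)\to L_j^0$ is injective on $H^0$ of every fibre, so its cone is a vector bundle. Thus $e_z(L_j^0)e_z(-\cK_j(I))$ is a polynomial. The Chern classes of $L_j^0$ are nilpotent, so we can choose $s$ such that $z^s/e_z(L_j^0)$ is a polynomial for $0\le j<r$. Now apply \eqref{interp}.
\end{proof}

\section{\it The proof of Theorems \ref{main} and \ref{surf}}\label{proofs}

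\noindent{\it Reduction 1}
\medskip

We show that Theorem \ref{surf} implies Theorem \ref{main}. Let $Y$ be a smooth projective model over $k$ of the Albanese torsor of the generic fibre. It is a curve if $b_1(S)=0$, and an elliptic surface if $b_1(S)=2$. Let $f:X\dashrightarrow Y$ be the induced dominant map. Choose a general subvariety of $X$ which is generically finite over $Y$, of degree $n$. Take a desingularization $\iota:Y'\to X$ of it on which $f\iota$ is regular, and put $\sigma=n^{-1}\iota_*(f\iota)^*$.

Let $\xi$ be the generic point of $X$, viewed as a point over $\Omega=\overline{k(X)}$. The cycles $\xi$ and $\sigma(f(\xi))$ lie on $S_\Omega$, and they have the same degree and Albanese image. By Theorem \ref{surf} they are equal in $CH_0(S_\Omega)$, hence in $CH_0(X_\Omega)$.

If $Y$ is a surface, then $f_*\sigma$ induces the identity of $t(Y)$. After transposition, the cohomology of $t(Y)$ is the image of $H^2(X)$ under a correspondence. Since $\rho(X)=b_2(X)$, it is zero. So $t(Y)=0$ by Theorem \ref{surf}.

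In both cases $\xi$ is therefore supported on a curve defined over $k$. As in \cite{BS}, this gives $\Delta_X=\Gamma_1+\Gamma_2$, where $\Gamma_1$ comes from $X\times C_1$ and $\Gamma_2$ comes from $S_1\times X$. Here $C_1$ is a smooth curve and $S_1$ is a smooth surface, both possibly disconnected and mapping to $X$. It follows that $A^1(C_1)$ maps onto $A^3(X)$. On $A^2(X)$ the transpose of $\Gamma_1$ acts through $CH^2(C_1)=0$, and the transpose of $\Gamma_2$ acts through $A^1(S_1)$. So $A^1(S_1)$ maps onto $A^2(X)$. Finally, $A^1$ of a smooth projective scheme is representable, by means of the Poincar\'e bundle and a curve generating the Picard variety.

\bigskip
\noindent{\it Reduction 2}
\medskip

From now on $S$ is as in Theorem \ref{surf}. Ruled and quasi-elliptic surfaces are uniruled, so $t(S)=0$ for them. Every other surface not of general type with $\rho=b_2$ has an elliptic fibration. This follows from the classification \cite{BM}. For K3 and abelian surfaces one also uses that $\rho\ge5$, so that the N\'eron--Severi lattice has an isotropic vector.

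We may thus assume that $S\to C$ has a smooth generic fibre whose Jacobian is isogenous to $\prod E_i$. Let $S_i\to C$ be the relatively minimal model of $E_i$. A multisection $\Sigma$ of degree $n$ gives the map $y\mapsto ny-\Sigma$ to the Jacobian, and hence dominant maps $f_i:S\dashrightarrow S_i$. Therefore $\rho(S_i)=b_2(S_i)$.

On a general fibre, every divisor class of degree zero is a sum of pull-backs under the $f_i$. Every zero-cycle can be moved into general fibres. So $CH_0(S_\Omega)$ is generated by the points of $\Sigma_\Omega$ and the groups $f_i^*CH_0(S_{i,\Omega})$. If all $t(S_i)$ vanish, then $CH_0(S)$ is supported on a curve. It is therefore enough to treat relatively minimal elliptic surfaces with a section.

\bigskip
\noindent{\it Reduction 3}
\medskip

In characteristic zero we conclude by \cite{BKL}. If there is no singular fibre, the fibration is isotrivial and $S$ is dominated by a product of curves. Then $t(S)$ is finite-dimensional with zero cohomology, so it vanishes by \cite{Ki}. We may thus assume that Proposition \ref{family} applies.

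\bigskip
\noindent{\it Main computations}
\medskip

Suppose that $t(S)\ne0$. Fix the data of Proposition \ref{family} and the numbers $\theta,s$ of Lemma \ref{vanish}. Constants in $O(\cdot)$ depend only on these data. Let $q$ be the genus of $C$, and let $K$ be the relative canonical class of $\cS^\circ$. On the fibres we have $H^2=F^2=K\cdot F=0$.

Let $\mathbf e_1,\dots,\mathbf e_4$ be four of the exceptional divisors in (c), and let $\Lambda$ be the $\QQ$-span of the three classes $\mathbf e_i-\mathbf e_4$. Each $\mathbf e_i$ comes from a base point of the pencil defining $H$, so $\Lambda$ is orthogonal to $H$, $F$ and $K$. Put
$$
D=2H+mF .
$$
The integer $m$, and a second integer $c$, will be chosen in Step 3.

\medskip
{\it Step 1: the Quot scheme.} Let $\cQ$ be the relative Quot scheme of sequences
$$
0\to\cV\to\cO^{\oplus2}\to Q\to0
$$
on $\cS/B$, where the numbers $\chi(\cV(iH+jF))$ are those of a rank two sheaf on a smooth fibre with $c_1=-D$ and $c_2=c$. It is projective. Let $\cQ^\circ\subset\cQ|_{B^\circ}$ be the closed subscheme where $\det\cV=\cO(-D)$ in the relative Picard scheme. Let ${\mathbb G}_m$ act on $\cO^{\oplus2}$ with weights $(1,0)$, and let $\varepsilon$ be the equivariant parameter.

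As in \cite[\S3]{OAI}, we regard $\cQ^\circ$ as the derived fibre of the determinant map from the derived Quot scheme to the rigidified derived Picard scheme. This construction does not split the trace and works in any characteristic. The tangent complex relative to $B^\circ$ is the fibre of the map
$$
\RHom(\cV,Q)\to(\tau_{\ge1}R\pr_*\cO)[1]
$$
given by the boundary map and the trace.

This complex has amplitude $[0,1]$. Indeed, ${\rm Ext}^2(\cV,Q)$ is dual to ${\rm Hom}(Q,\cV(K))=0$. It remains to see that ${\rm Ext}^1(\cV,Q)\to H^2(\cO)$ is onto. If a $2$-form $\omega$ is orthogonal to the image, then by Serre duality $\omega\cdot{\rm id}_\cV$ extends to a map $\cO^{\oplus2}\to\cV(K)$, so $\omega Q=0$. Effective canonical divisors are vertical over $C$, while the support of $Q$ is not. Hence $\omega=0$.

We obtain an equivariant class $[\cQ^\circ]^\vir$ of dimension
\begin{equation}\label{vd}
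{\rm vd}=2c-K\cdot D+2g-q=2c+O(1).
\end{equation}

On the whole of $\cQ$ define the equivariant class
$$
R=\hbox{the coefficient of $z^{-1}$ in }\ z^s(z+\varepsilon)^s\,e_z(-\cK_\theta(\cV)).
$$
The rank of $\cK_\theta(\cV)$ is an integer, because $\cV(3H)$ has degree $4h$ on $F$. By Riemann--Roch, $R$ has degree
\begin{equation}\label{degR}
\varrho=2s+1-\rk\cK_\theta(\cV)=c+hm+O(1).
\end{equation}

On the fixed locus $\cV=I_1\oplus I_2$ is a sum of two ideals. The lengths $a_i$ of $\cO/I_i$ on the generic fibre over $C$ are locally constant, and $a_1+a_2=2h$. Call a fixed component {\it essential} if $p\nmid a_1$. By (b), essential components lie over $B_0$. On any fixed component the series defining $R$ equals
$$
(z+\varepsilon)^se_{z+\varepsilon}(-\cK_\theta(I_1))\cdot z^se_z(-\cK_\theta(I_2)).
$$
By Lemma \ref{vanish}, if the component is not essential, then $R$ acts as zero on $\oCH_*$ of its product with any projective variety.

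\medskip
{\it Step 2: the essential components.} On the fixed locus in $\cQ^\circ$, each $I_i$ is the product of the ideal of a relative divisor $\mathscr D_i$ and the ideal of a finite flat subscheme $Z_i$, of length $n_i$, see \cite{Fo}. By (d), the essential components lie over $B_0$ as schemes.

A {\it sector} is a pair $\beta=(b,D_1)$. Here $b$ is in the support of the zero-cycle in (e), and $D_1$ is a N\'eron--Severi class on $Y=\cS_b$ such that $a_1=D_1\cdot F$ is prime to $p$ and $0<a_1<2h$. Put $D_2=D-D_1$ and $\chi_i=\chi(\cO(D_i))$.

Let $J=\Pic^0_C=\Pic^0_Y$, and let $\cL$ be the pull-back to $Y\times J$ of the Poincar\'e bundle normalized at a point of $C$. Since $a_i>0$, the complexes $R\pr_*\cL(D_1)$ and $R\pr_*\cL^{-1}(D_2)$ on $J$ have two terms. The scheme $\mathbf P_\beta$ of pairs $(\mathscr D_1,\mathscr D_2)$ in these classes with sum in $|D|$ is the fibre product over $J$ of their projectivized kernels. It is a zero locus in a fibre product of two projective bundles over $J$. This gives a localized Euler class $[\mathbf P_\beta]^\vir$ of dimension
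$$
\delta_\beta=\chi_1+\chi_2-2+q .
$$

The fixed part of the virtual tangent class is
$$
T_B+\sum_i\RHom(I_i,\cO/I_i)-R^1\pr_*\cO+R^2\pr_*\cO .
$$
We have $\RHom(I_i,I_i)=R\pr_*\cO-T_{Y^{[n_i]}}$ and $\RHom(I_i,\cO)=R\pr_*\cO(\mathscr D_i)-{\rm Ob}_i$, where ${\rm Ob}_i={\rm Ext}^2(\cO_{Z_i},\cO(\mathscr D_i))$ is a vector bundle. So the fixed part equals
$$
(T_B-R^2\pr_*\cO)+T_J+\sum_i\bigl(R\pr_*\cO(\mathscr D_i)-\cO+T_{Y^{[n_i]}}-{\rm Ob}_i\bigr),
$$
and $R^2\pr_*\cO$ is trivial of rank $g$ on $B_0$.

By (e) the same scheme has a second obstruction theory with this class. Namely, form the relative version of $\mathbf P_\beta\times Y^{[n_1]}\times Y^{[n_2]}$ for the family of blow-ups of $S$, impose the $g$ equations of $B_0$, and add the obstruction bundles ${\rm Ob}_i$. A virtual class depends only on the scheme and on the $K$-class of the obstruction theory \cite[Theorem 4.6]{Si}. Hence the virtual class of the essential fixed locus is
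\begin{equation}\label{fixed}
\sum_\beta w_b\sum_{n_1+n_2=c-D_1\cdot D_2}
e({\rm Ob}_1\oplus{\rm Ob}_2)\cap\bigl([\mathbf P_\beta]^\vir\times[Y^{[n_1]}]\times[Y^{[n_2]}]\bigr).
\end{equation}

Let $\eta_1,\eta_2$ be the hyperplane classes on $\mathbf P_\beta$, and let $\Theta$ be the theta class of $J$. Numerically, the two complexes on $J$ have Chern characters $\chi_i-a_i\Theta$. Suppose that $j_1+j_2+l=\delta_\beta$, and put $l_i=j_i-\chi_i+1$. Then
\begin{equation}\label{integrals}
\int_{[\mathbf P_\beta]^\vir}\eta_1^{j_1}\eta_2^{j_2}\Theta^l=q!\,\frac{a_1^{l_1}a_2^{l_2}}{l_1!\,l_2!}
\end{equation}
if $l_1,l_2\ge0$, and the integral is zero otherwise. Call $\beta$ {\it active} if
$$
\max(0,1-\chi_1)+\max(0,1-\chi_2)\le q .
$$
If $\beta$ is not active, all these integrals vanish. If it is active, then $\delta_\beta\ge0$ and the integral of $(\eta_1+\eta_2)^{\delta_\beta}$ is positive.

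\medskip
{\it Step 3: the numerical data.} For a sector $\beta$, let $v_\beta\in\ZZ^3$ have coordinates $D_1\cdot(\mathbf e_i-\mathbf e_4)$. Write numerically
$$
D_1=\frac{a_1}{h}H+m_1F+y,\qquad D_2=\frac{a_2}{h}H+m_2F-y ,
$$
with $y$ orthogonal to $H$ and $F$, and $m_1+m_2=m$. By the Hodge index theorem, $|y|^2=-y^2$ defines a norm, and $|v_\beta|=O(|y|)$. Riemann--Roch gives $\chi_i=a_im_i-|y|^2/2+O(|y|+1)$. For an active sector $\chi_i\ge1-q$, so
\begin{equation}\label{hodge}
m\ge\frac{|y|^2}{4h}-O(1).
\end{equation}

Let $M$ be large. There are $O(M^3)$ points of $\ZZ^3$ of norm at most $M$. Counting coefficients, we find a non-zero homogeneous polynomial $\varphi$ over $\QQ$, of degree $O(M^{3/2})$, which vanishes at all of them. Put $d=2\deg\varphi$. Call a sector {\it relevant} if it is active and $\varphi(v_\beta)\ne0$.

Relevant sectors exist for large $m$. Indeed, choose $v\in\ZZ^3$ with $\varphi(v)\neq0$. Take for $D_1$ the pull-back of the zero section plus $nF-\sum v_i\mathbf e_i$, with $n$ and $m-n$ large.

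Let $m$ be the least integer for which a relevant sector exists. By \eqref{hodge} it is well defined, and $M^2=O(m)$. Hence
$$
d=O(m^{3/4}).
$$
Every relevant sector has $1-q\le\chi_i\le2h$. Otherwise, replacing $D_i$ by $D_i-F$ would give a relevant sector for $m-1$.

Let $c$ be the least value of $D_1\cdot D_2$ on relevant sectors, and call a relevant sector {\it extremal} if $D_1\cdot D_2=c$. From
$$
\chi_1+\chi_2=\chi(\cO(D))+\chi(\cO)-D_1\cdot D_2
$$
we get $c=2hm+O(1)$. We also see that $\delta_\beta$ has the same value $\delta=O(1)$ on all extremal sectors.

To an extremal sector attach the triple
$$
\tau_\beta=(D_1\cdot F,\ D_1\cdot K,\ D_1\cdot D).
$$
We have $D_1\cdot K=O(\sqrt m)$ by \eqref{hodge}, and $D_1\cdot D=c+2\chi_1-2\chi(\cO)+D_1\cdot K$. So each coordinate takes $O(\sqrt m)$ values. Fix a triple $\tau_0$ which occurs. There is a polynomial $\Pi$ of degree $O(\sqrt m)$ which equals $1$ at $\tau_0$ and $0$ at the other triples.

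On $\cQ^\circ$ define
$$
\mu(L)=\pr_*(\ch_2(\cV)\cdot L),\qquad
\eta=\varepsilon-h^{-1}\pr_*(c_1(\cV)\cdot H\cdot F),
$$
$$
\gamma=\eta^\delta\cdot\varepsilon^{\deg\Pi}\,
\Pi\bigl(-\mu(F)/\varepsilon,\,-\mu(K)/\varepsilon,\,-\mu(D)/\varepsilon\bigr).
$$
The class $\gamma$ is polynomial in $\varepsilon$, of degree $O(\sqrt m)$. On the terms of \eqref{fixed} we have $\eta=\eta_1+\eta_2$. By \eqref{vd} and \eqref{degR}, ${\rm vd}-\varrho=hm+O(1)$. We take $M$ so large that $\varrho\ge0$ and
\begin{equation}\label{room}
d+\deg\gamma+\varrho<{\rm vd}.
\end{equation}

\medskip
{\it Step 4: the relation.} Let $\kappa\in CH^2(\cS^\circ\times S)$ be the closure of the graph of $\nu$, composed with $\pi$. Applying it to $\ch_2(\cV)$ gives an operational class $\kappa_*\ch_2(\cV)$ of degree two on $\cQ^\circ\times S$. For $x\in\Lambda$ and $0\le j\le d$ consider
$$
\xi_j=\gamma\,\mu(x)^{d-j}\,(\kappa_*\ch_2(\cV))^{\times j}\cap\bigl([\cQ^\circ]^\vir\times[S^j]\bigr).
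$$
Push it into $\cQ|_{B^\circ}\times S^j$, and extend it in any way to an equivariant class $\bar\xi_j$ on the projective scheme $\cQ\times S^j$. The push-forward of $R\cap\bar\xi_j$ to $S^j$ is a polynomial in $\varepsilon$. By \eqref{room}, its component in $\oCH^{\,j}(S^j)$ is the coefficient of a negative power of $\varepsilon$. So this component is zero.

After inverting $\varepsilon$, the class $\bar\xi_j$ is uniquely a sum of classes on the fixed components \cite{EG}. By Step 1, $R$ kills the terms on the components which are not essential. The essential components lie over $B^\circ$, so their terms depend only on $\xi_j$. They are given by \eqref{fixed} and the virtual localization formula of \cite{GrP}, which holds over any field \cite{AKLPR}. Multiplying by $\binom dj$ and summing over $j$, we get
\begin{equation}\label{relation}
\sum_\beta w_b\,\Xi_\beta(x)=0\quad\hbox{in }\mathscr R .
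\end{equation}

The term $\Xi_\beta(x)$ is computed as follows. Set $\varepsilon=1$, and let $\mathcal N$ be the virtual normal bundle. Consider the class
\begin{equation}\label{integrand}
\frac{R\,\gamma\;e({\rm Ob}_1\oplus{\rm Ob}_2)}{e(\mathcal N)}\;\ch_2(\cV)^{\times d}
\end{equation}
on $[\mathbf P_\beta]^\vir\times Y^{[n_1]}\times Y^{[n_2]}\times Y^d$. Push it to $Y^d$, sum over $n_1+n_2=c-D_1\cdot D_2$, and take the part of codimension $d$. Then apply to each factor $Y$ the sum of two operations: integration against $x$, and $\kappa_*$.

\begin{lemma}\label{gauss}
There are numbers $C_{\beta,i}\in\QQ$, independent of $x$, such that
$$
\Xi_\beta(x)=\sum_iC_{\beta,i}\,(x\cdot D_1)^{d-2i}(x^2+N^2\pi)^i .
$$
They can be taken to be zero if $\beta$ is not active.
\end{lemma}

\begin{proof}
By Grothendieck--Riemann--Roch, the class \eqref{integrand} is built from $\eta_1,\eta_2$, the Chern characters of the universal ideals, $c_1(\cL)$, and the classes $H,F,K,D_1,c_2(Y)$. The only operations used are products and integration over auxiliary copies of $Y$.

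We remove the Hilbert schemes by the recursion of \cite{EGL}. The nested Hilbert scheme is $\PR(I_{n-1})$ over $Y^{[n-1]}\times Y$. It is irreducible and has degree $n$ over $Y^{[n]}$. On it $[I_n]=[I_{n-1}]-[\cO(1)\otimes\cO_\Delta]$, and $c_1(\cO(1))^l$ pushes down to $(-1)^lc_l(-I_{n-1})$. These facts hold in Chow groups in any characteristic, see \cite{ES}. They replace one point of a Hilbert scheme by one more auxiliary copy of $Y$. When no points are left, we push the powers of $\eta_1,\eta_2$ down to $J$. This gives Chern classes of the two complexes of Step 2, to which we apply Grothendieck--Riemann--Roch again.

The result is a linear combination of integrals over $J$ of products of {\it blocks}. A block is a small diagonal joining $n\ge0$ of the $d$ factors. It carries $c_1(\cL)^l$ times a monomial of codimension $i$ in $H,F,K,D_1,c_2(Y)$. For $n=0$ this class is integrated over $Y$. Multiplication by an integer $t$ on $J$ multiplies $c_1(\cL)$ by $t$ and has degree $t^{2q}$. So the integral over $J$ vanishes unless $\sum l=2q$. In that case the codimension on $Y^d$ is
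$$
\sum_{\rm blocks}(2n-2+i+l/2).
$$

A block with $n\le1$ and $i=0$ is pulled back from $C\times J$, and it contributes nothing. Indeed, it is killed by integration over $Y$, by integration against the vertical class $x$, and by $\kappa_*$, since $\pi$ kills $CH^1(C\times S)$. Blocks with $n=0$, $i=1$, $l\le1$ are also zero. Every other block satisfies $2n-2+i+l/2\ge n$. As $\sum n=d$, in codimension $d$ equality holds for each block. This leaves three kinds of blocks:
\begin{itemize}
\item for $n=0$, numbers and classes numerically proportional to $\Theta$;
\item for $n=1$, the divisors $H,F,K,D_1$;
\item for $n=2$, the diagonal of $Y$.
\end{itemize}
So we have a combination of exterior products of divisors and diagonals. Its coefficients are linear combinations of the integrals \eqref{integrals}, and they vanish if $\beta$ is not active.

The operation $\kappa_*$ kills divisors, and $x$ is orthogonal to $H,F,K$. So among the divisors only $D_1$ survives, and it gives $x\cdot D_1$. On $Y\times S$ the class $\kappa$ is $\pi$ composed with the graph of $\nu|_Y$, because $\pi$ kills any extra components over curves in $Y$. Since $\nu|_Y$ has degree $N^2$, we have $(\kappa\times\kappa)_*\Delta_Y=N^2\pi$. Hence a diagonal gives $x^2+N^2\pi$.
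\end{proof}

{\it Step 5: the extremal terms.} For an extremal sector $n_1=n_2=0$. The factor $\eta^\delta$ of $\gamma$ cuts $[\mathbf P_\beta]^\vir$ down to a zero-cycle of positive degree, so the other factors may be evaluated at a point. There the part of $\ch_2(\cV)$ of codimension one on $Y$ is $-\varepsilon D_1$, and $\mu(L)=-\varepsilon\,D_1\cdot L$. The part of codimension zero is killed by both operations of Step 4. Since $d$ is even, in Lemma \ref{gauss} we can take $C_{\beta,i}=0$ for $i>0$ and
$$
C_{\beta,0}=\Pi(\tau_\beta)\,(-1)^{\chi(I_1,\cO/I_2)}
\binom{s-\rk\cK_\theta(I_1)}{\varrho}
\int_{[\mathbf P_\beta]^\vir}\eta^\delta .
$$
Here the sign is the value of $e(\mathcal N)$, and the binomial coefficient is the value of $R$.

The upper entry of the binomial coefficient is congruent to $\theta(3h-a_1)$ modulo $\ZZ$. It is not an integer, because $p\mid h$ and $p\nmid a_1$. So the binomial coefficient is not zero. By Riemann--Roch, both it and the sign depend only on $\tau_\beta$, since $D_1^2=D_1\cdot D-c$ and $2D_1\cdot H=D_1\cdot D-mD_1\cdot F$. Thus the numbers $C_{\beta,0}$ of the extremal sectors with $\tau_\beta=\tau_0$ are non-zero and have the same sign. Those of the other extremal sectors are zero.

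Now we use the assumption $t(S)\ne0$. By Lemmas \ref{trans} and \ref{gauss}, relation \eqref{relation} is an identity of polynomials in $\pi$. Substituting $\pi=-x^2/N^2$ gives
$$
\sum_\beta w_b\,C_{\beta,0}\,(x\cdot D_1)^d=0\qquad\hbox{for all }x\in\Lambda .
$$
Comparing coefficients in $x$, we may replace $(x\cdot D_1)^d$ by any form of degree $d$ in $v_\beta$. In particular,
$$
\sum_\beta w_b\,C_{\beta,0}\,\varphi(v_\beta)^2=0 .
$$
Only relevant sectors contribute to this sum. Those which occur in \eqref{fixed} have $D_1\cdot D_2\le c$, so they are extremal. What remains is a non-empty sum of non-zero numbers of the same sign, which is a contradiction. Hence $t(S)=0$. This proves Theorem \ref{surf}, and with it Theorem \ref{main}. \qed

\end{document}
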